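\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}

\begin{document}

\title{Quadratic unfoldings and mixed Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
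\maketitle

\begin{abstract}
We give a short, elementary proof of Shamoto's unfolding theorem for mixed trTLEP-structures and of his construction theorem for mixed Frobenius manifolds. The universal unfolding is obtained by iterating two explicit flows and the matrix equation $\partial_yA=(\partial_tA)^2$. These flows preserve the weight filtration and the graded pairing automatically. Convergence follows by comparison with the same equation for scalars, so the Cauchy--Kovalevskaya theorem is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frobenius manifolds and their initial data}

The product, the flat metric and the Euler field of a Frobenius manifold \cite{Dub} are encoded in one flat meromorphic connection with a pairing. Unlike the Frobenius structure itself, this connection can be restricted to any submanifold. The resulting object is a trTLEP-structure \cite{H}. A construction theorem goes in the opposite direction and produces a Frobenius manifold from such initial data.

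Hertling and Manin \cite[Theorem 4.5]{HM} proved a theorem of this kind. Its core is the existence of a universal unfolding of the connection, which Malgrange \cite{Mal} had established when the submanifold is a point. Later versions allow logarithmic poles \cite{R}, global bases \cite{CI}, and formal or equivariant coefficients \cite{HLYZZ}.

\subsection{The construction theorem in the mixed case}

Local mirror symmetry led Konishi and Minabe \cite{KM1,KM2} to mixed Frobenius structures (MFS), in which metrics are given only on the graded pieces of a filtration. Shamoto \cite{Sh} defined the corresponding initial data, the mixed trTLEP-structures, and attached such a structure $\cT(\sF)$ to every MFS $\sF$. His main theorem \cite[Theorem 1.1]{Sh} reads as follows in its precise form. The four conditions in it are recalled in Definition \ref{conditions}.

\begin{theorem}[Theorem \ref{unfolding}, Corollary \ref{construction}]\label{main}
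Let $\cT$ be a mixed {\rm trTLEP}-structure on a germ $(M,0)$, and let $\zeta$ be a vector in its fiber at $(0,0)$ satisfying {\rm (IC)} and {\rm (GC)}.
\begin{enumerate}
\item[$1.$] $\cT$ has a universal unfolding. The universal unfoldings are exactly those in which $\zeta$ satisfies {\rm (IdC)}.
\item[$2.$] If $\zeta$ also satisfies $({\rm EC})_d$, then $\cT$ has an unfolding of the form $\cT(\sF)$, where $\sF$ is a MFS of charge $d$ whose unit at the origin is $\zeta$. These data are unique up to a unique isomorphism, and this unfolding is universal.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove Theorem \ref{main} in a simpler way. For a filtration with one step, this also reproves the construction theorem of Hertling and Manin. For the applications to variations of mixed Hodge structure and to local mirror symmetry, we refer to \cite[\S3, \S4]{Sh}.

\subsection{The method of proof}

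\subsubsection{Earlier proofs}

The proof in \cite{Sh} follows \cite[Lemmas 2.9 and 3.2]{HM}. One prescribes how the Higgs field in a new direction acts on $\zeta$, and uses (GC) to express it in a basis of monomials in the other connection matrices. Three tasks remain.
\begin{description}
\item[Step 1.] Construct all connection matrices order by order, keeping the flatness equations at each order.
\item[Step 2.] Rewrite the recursion as a quasilinear system with $r^2(m+2)$ unknowns, where $r$ is the rank and $m=\dim M$, and apply the Cauchy--Kovalevskaya theorem.
\item[Step 3.] Extend the pairings by parallel transport, and bound their poles by another induction, using (GC) again.
\end{description}
The logarithmic version \cite{R} has the same plan, and the formal version \cite{HLYZZ} adapts the same lemma of \cite{HM}. The global version \cite{CI} uses \cite{HM} as an input.

\subsubsection{Unfolding by squares}

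We do not prescribe the action on $\zeta$. A mixed trTLEP-structure is described by a single matrix function $A$, whose differential is the Higgs field. We need to enlarge the image of $\dd A$ at the origin to the commutative algebra that it generates together with one further operator $\cU$. Now a linear space of commuting matrices is closed under products as soon as it is closed under squares. It is therefore enough to solve the three equations
\[
\partial_yA=\id,\qquad \partial_yA=\cU,\qquad \partial_yA=(\partial_{t_1}A)^2 .
\]
The first two have closed solutions. The third is majorized by its own scalar case, which is solved by the implicit function theorem. This replaces Step 2. Compatibility with the filtration and the pairings means that $A$ takes values in a linear space of matrices which is closed under squares. We solve the equations inside this space, so Step 3 disappears. What remains of Step 1 is the single identity (\ref{bianchi}).

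The vector $\zeta$ plays no role in this construction. It applies to every mixed trTLEP-structure, without (IC) or (GC) (Proposition \ref{saturation}).

\subsubsection{Ideas taken from earlier work}

The function $A$ appears in the proof of \cite[Theorem 2.5]{HM}. The expression of $\cU$ through $A$ is due to Sabbah \cite[Remark 2.10]{HM}, and $\dd A\wedge\dd A=0$ is the commutativity equation studied in \cite{LM}. From \cite{HM} we also take two arguments: commutators are shown to vanish by differentiating them in the new variable, and universality is deduced from the fact that $A\zeta$ determines an unfolding. The material of \S\ref{dictionary} is known; see \cite[Chapters VI, VII]{Sab} and \cite{H} for the pure case and \cite{Sh} for the mixed case. Majorants go back to Cauchy, and the implicit solution of the scalar Hopf (inviscid Burgers) equation is classical. The ingredient which we believe to be new is the reduction to the quadratic equation. Everything we need from the works above is proved below.

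\section{Proof of the construction theorem}

In \S\ref{dictionary} we recall the definitions and translate them into matrices. The theorem is proved in \S\ref{proofs}.

All manifolds are germs of complex manifolds, and all maps are holomorphic. Filtrations are increasing, equal to $0$ for $k\ll0$, and equal to the whole object for $k\gg0$. We write $p:\mathbb{P}^1_\lambda\times M\to M$ for the projection, and put $j(\lambda,t):=(-\lambda,t)$. For coordinates $t_1,\dots,t_m$ on $M$, we put $\partial_i:=\partial/\partial t_i$.

\subsection{Mixed structures in terms of matrices}\label{dictionary}

\subsubsection{Mixed trTLEP-structures and potentials}

\begin{definition}[\cite{H,Sh}]
A {\bf trTLE-structure} on $M$ is a vector bundle $\cH$ on $\mathbb{P}^1_\lambda\times M$ with $p^*p_*\cH\xrightarrow{\sim}\cH$, together with a flat connection
\[
\nabla:\cH\to\cH\otimes\Omega^1_{\mathbb{P}^1_\lambda\times M}\big(\log(\{0,\infty\}\times M)\big)\otimes\cO(\{0\}\times M).
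\]
A {\bf mixed trTLEP-structure} $\cT=(\cH,\nabla,W,P)$ has in addition
\begin{enumerate}
\item[$1.$] a filtration $W$ by $\nabla$-flat subbundles such that each $\Gr^W_k\cH$ is a trTLE-structure, and
\item[$2.$] $\nabla$-flat $(-1)^k$-symmetric pairings $P_k:\Gr^W_k\cH\otimes j^*\Gr^W_k\cH\to\lambda^{-k}\cO$ such that each $\lambda^kP_k$ is non-degenerate.
\end{enumerate}
\end{definition}

Fix such a $\cT$ on $(M,0)$ and put $V:=\cH|_{(0,0)}$. We have $\cH=p^*(\cH|_{\lambda=0})$, and the condition on the poles says that
\begin{equation}\label{nabla}
\nabla=\nabla^{\rm r}+\frac1\lambda\cC+\Big(\frac1\lambda\cU-\cV\Big)\frac{\dd\lambda}{\lambda},
\end{equation}
where the connection $\nabla^{\rm r}$, the endomorphism-valued $1$-form $\cC$, and the endomorphisms $\cU,\cV$ are pulled back from $\cH|_{\lambda=0}$. Put $\cU_0:=\cU(0)$. Let $\cA\subset\mathrm{End}(V)$ be the unital algebra generated by $\cU_0$ and the $\cC_v$ $(v\in T_0M)$.

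\begin{definition}[\cite{HM,Sh}]\label{conditions}
A vector $\zeta\in V$ satisfies
\begin{itemize}
\item (IC) (resp.\ (IdC)) if the map $T_0M\to V$, $v\mapsto\cC_v\zeta$, is injective (resp.\ bijective),
\item (GC) if $\cA\zeta=V$,
\item $({\rm EC})_d$, for $d\in\CC$, if $\cV\zeta=\frac d2\zeta$.
\end{itemize}
\end{definition}

We spell out the axioms by comparing powers of $\lambda$. The part of degree $0$ of the curvature vanishes if and only if $\nabla^{\rm r}$ is flat and $\nabla^{\rm r}\cV=0$. We use $\nabla^{\rm r}$ to identify $\cH$ with $V\otimes\cO$. Then $\nabla^{\rm r}=\dd$ and $\cV$ is constant. The rest of the curvature vanishes if and only if
\begin{equation}\label{flat}
\dd\cC=0,\qquad \dd\cU=L(\cC),\qquad \cC\wedge\cC=0,\qquad[\cC,\cU]=0,
\end{equation}
where
\[
L(X):=[X,\cV]-X .
\]
In particular, $\cA$ is commutative.

By descending induction on $k$, each $W_{k-1}=\mathrm{Ker}(W_k\to\Gr^W_k\cH)$ is pulled back from a subbundle of $\cH|_{\lambda=0}$. Such a subbundle is $\nabla$-flat if and only if it is constant and stable under $\cC,\cU,\cV$. We therefore regard $W$ as a filtration of $V$.

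The form $g_k:=\lambda^kP_k$ is holomorphic along $\mathbb{P}^1_\lambda$, hence independent of $\lambda$. It is non-degenerate, and the $(-1)^k$-symmetry of $P_k$ means that $g_k$ is symmetric. Pulling back (\ref{nabla}) by $j$ changes the signs of $\cC$ and $\cU$ only. Hence $P_k$ is flat if and only if $g_k$ is constant and the adjoints with respect to $g_k$ satisfy
\begin{equation}\label{adjoint}
\cC^*=\cC,\qquad \cU^*=\cU,\qquad \cV+\cV^*=k\cdot\id\qquad\text{on }\Gr^W_kV .
\end{equation}

This leads to the vector space
\[
J:=\{X\in\mathrm{End}(V)\mid X\text{ preserves }W,\text{ and }X^*=X\text{ on every }\Gr^W_kV\}.
\]
It satisfies
\begin{equation}\label{jordan}
\id,\ \cU_0\in J,\qquad XY+YX\in J\quad(X,Y\in J),\qquad L(J)\subset J .
\end{equation}
The last property holds because $[X,\cV]^*=[k\cdot\id-\cV,X]=[X,\cV]$ on $\Gr^W_kV$ for $X\in J$. Note that $J$, $L$ and $\cU_0$ depend only on the restriction $\cT|_0$ of $\cT$ to the origin of $M$.

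\begin{definition}
A {\bf potential} on a germ $(N,0)$ is a map $A:(N,0)\to(J,0)$ such that the matrices
\[
\cU_0+L(A),\quad\partial_1A,\quad\dots,\quad\partial_nA\qquad(n=\dim N)
\]
commute pairwise at every point. This does not depend on the coordinates.
\end{definition}

\begin{lemma}\label{potential}
A potential $A$ on $(N,0)$ defines a mixed {\rm trTLEP}-structure $\cT_A$ on $V\otimes\cO$, with $\cC=\dd A$, $\cU=\cU_0+L(A)$, and the constant data $\cV,W,g$. We have $\varphi^*\cT_A=\cT_{A\circ\varphi}$ for every map $\varphi$ of germs. Conversely, let $\cT'$ be a mixed {\rm trTLEP}-structure on $(N,0)$. An isomorphism $\cT'|_0\simeq\cT|_0$ extends to an isomorphism $\cT'\simeq\cT_A$ for exactly one potential $A$, and in exactly one way.
\end{lemma}

\begin{proof}
The first two equations of (\ref{flat}) say that $\cC=\dd A$ and $\cU=\cU_0+L(A)$ for a unique $A$ with $A(0)=0$. The last two are then the commutation relations. By (\ref{jordan}), $\cC$ and $\cU$ take values in $J$ if and only if $A$ does. Finally, an isomorphism respects each term of (\ref{nabla}), so it is constant in the trivializations given by $\nabla^{\rm r}$.
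\end{proof}

\subsubsection{Mixed Frobenius structures}

\begin{definition}[\cite{KM1,KM2}, in the form of \cite{Sh}]\label{MFS}
A {\bf MFS} of charge $d$ on $N$ is a tuple $\sF=(\theta,\bm\nabla,e,E,\cI,g)$ as follows.
\begin{enumerate}
\item[$1.$] $\bm\nabla$ is a torsion free flat connection on the tangent bundle $\Theta_N$, and $\theta$ is a Higgs field on $\Theta_N$ with $\theta_ab=\theta_ba$. Both $e$ and $E$ are vector fields, with $\bm\nabla e=0$ and $\theta_e=-\id$.
\item[$2.$] The connection $\bm\nabla+\lambda^{-1}\theta-(\lambda^{-1}\theta_E+\bm\nabla_\bullet E)\,\dd\lambda/\lambda$ on $p^*\Theta_N$ is flat.
\item[$3.$] $\cI$ is a filtration of $\Theta_N$ by subbundles stable under $\bm\nabla$, $\theta$ and $\mathrm{Lie}_E$. Each $g_k$ is a $\bm\nabla$-flat non-degenerate symmetric form on $\Gr^\cI_k\Theta_N$ for which $\theta$ is self-adjoint, and $\mathrm{Lie}_E(g_k)=(2-d+k)g_k$.
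\end{enumerate}
\end{definition}

Put $c:=(2-d)/2$. The structure $\cT(\sF)$ consists of $p^*\Theta_N$, the filtration $p^*\cI$, the pairings $\lambda^{-k}g_k$, and the connection (\ref{nabla}) with
\begin{equation}\label{TF}
(\nabla^{\rm r},\cC,\cU,\cV)=(\bm\nabla,\ \theta,\ -\theta_E,\ \bm\nabla_\bullet E-c\cdot\id).
\end{equation}
Given condition 1, we have $\mathrm{Lie}_E=\bm\nabla_E-\cV-c\cdot\id$ on vector fields. By the description of $W$ above and by (\ref{adjoint}), conditions 2 and 3 then say exactly that $\cT(\sF)$ is a mixed trTLEP-structure. We also have
\begin{equation}\label{unit}
\cC_ae=-a\quad(a\in\Theta_N),\qquad\cU e=E .
\end{equation}

\begin{proposition}\label{frobenius}
\begin{enumerate}
\item[$(a)$] Let $\cT$ be a mixed {\rm trTLEP}-structure on $(N,0)$, and let $\zeta$ satisfy {\rm (IdC)} and $({\rm EC})_d$. Then there are a MFS $\sF$ of charge $d$ on $(N,0)$ and an isomorphism $\cT\simeq\cT(\sF)$ sending $\zeta$ to $e(0)$.
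\item[$(b)$] Let $\sF,\sF'$ be MFS of charge $d$, and let $\varphi$ be an isomorphism of the underlying germs. If an isomorphism $\phi:\cT(\sF)\to\varphi^*\cT(\sF')$ sends $e(0)$ to $e'(0)$, then $\phi=\dd\varphi$, and $\varphi$ is an isomorphism of MFS.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Write $\cT=\cT_A$. By (IdC), the map $x:=-A\zeta$ identifies $(N,0)$ with $(V,0)$, and hence $\Theta_N$ with $V\otimes\cO_N$. Keep the forms $g_k$, and put
\[
\bm\nabla:=\dd,\qquad\theta:=\dd A,\qquad e:=\zeta,\qquad E:=\cU\zeta,\qquad\cI:=W .
\]
By the choice of $x$, we have $\theta_a\zeta=-a$. Thus $\theta_ab=-\theta_a\theta_b\zeta$ is symmetric in $a$ and $b$. It follows that $\theta_e=-\id$ and $\theta_Ea=\theta_a\cU\zeta=-\cU a$. By $({\rm EC})_d$,
\[
E=\cU_0\zeta+(A\cV-\cV A-A)\zeta=\cU_0\zeta+(\cV+c\cdot\id)x ,
\]
so $\bm\nabla_\bullet E=\cV+c\cdot\id$. We have checked condition 1 of Definition \ref{MFS} and (\ref{TF}). Conditions 2 and 3 follow, since $\cT$ is a mixed trTLEP-structure.

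$(b)$ The isomorphism $\phi$ respects the data (\ref{TF}). Since $e$ and $e'$ are flat, $\phi(e)=e'$. By (\ref{unit}), we get $\phi(E)=E'$ and
\[
\phi(a)=-\phi(\theta_ae)=-\theta'_{\dd\varphi(a)}e'=\dd\varphi(a).
\]
Hence $\varphi$ also respects $\bm\nabla$, $\theta$, $\cI$ and $g$.
\end{proof}

\subsection{Universal unfoldings}\label{proofs}

\subsubsection{Statements}

\begin{definition}[\cite{HM,Sh}]
An {\bf unfolding} of $\cT$ is a tuple $((N,0),\widetilde\cT,\iota,i)$, where $\widetilde\cT$ is a mixed trTLEP-structure on $(N,0)$, the map $\iota:(M,0)\hookrightarrow(N,0)$ is a closed embedding, and $i:\cT\xrightarrow{\sim}\iota^*\widetilde\cT$. A {\bf morphism} from it to $((N',0),\widetilde\cT',\iota',i')$ consists of a map $\varphi:(N,0)\to(N',0)$ and an isomorphism $\phi:\widetilde\cT\xrightarrow{\sim}\varphi^*\widetilde\cT'$ with $\varphi\circ\iota=\iota'$ and $\iota^*(\phi)\circ i=i'$. An unfolding is {\bf universal} if every unfolding has exactly one morphism to it.
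\end{definition}

\begin{theorem}[Unfolding theorem]\label{unfolding}
Let $\cT$ be a mixed {\rm trTLEP}-structure on $(M,0)$, and let $\zeta\in V$ satisfy {\rm (IC)} and {\rm (GC)}. Then $\cT$ has a universal unfolding. The universal unfoldings are exactly those in which $i(\zeta)$ satisfies {\rm (IdC)}.
\end{theorem}

The proof occupies \S\ref{flows} and \S\ref{end}. We first deduce the second half of Theorem \ref{main}.

\begin{corollary}[Construction theorem]\label{construction}
Suppose that $\zeta$ also satisfies $({\rm EC})_d$. Then there are a MFS $\sF$ of charge $d$ on a germ $(N,0)$, a closed embedding $\iota:(M,0)\hookrightarrow(N,0)$, and an isomorphism $i:\cT\xrightarrow{\sim}\iota^*\cT(\sF)$ with $i(\zeta)=e(0)$. The tuple $((N,0),\sF,\iota,i)$ is unique up to a unique isomorphism, and it gives a universal unfolding of $\cT$.
\end{corollary}

\begin{proof}
The condition $({\rm EC})_d$ depends only on $\cT|_0$. So Proposition \ref{frobenius} $(a)$ applies to a universal unfolding and gives such a tuple. In any such tuple, $e(0)$ satisfies (IdC) by (\ref{unit}), so the unfolding is universal. Two tuples are therefore related by a unique isomorphism of unfoldings. It is an isomorphism of MFS by Proposition \ref{frobenius} $(b)$.
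\end{proof}

\subsubsection{Three flows}\label{flows}

For a $J$-valued function $B$ of $t=(t_1,\dots,t_m)$ and of further variables $y$, we write
\begin{equation}\label{Ci}
C_0:=\cU_0+L(B),\qquad C_i:=\partial_iB\quad(1\le i\le m).
\end{equation}

\begin{lemma}\label{key}
Let $A$ be a potential on $(\CC^m,0)$. Each of the equations
\[
\partial_yB=\id,\qquad\partial_yB=C_0,\qquad\partial_yB=C_1^2\quad(\text{if }m\ge1)
\]
has a solution $B$ which is a potential on $(\CC^m\times\CC,0)$ and satisfies $B|_{y=0}=A$.
\end{lemma}

\begin{proof}
{\it A holomorphic solution with values in $J$.} For the first two equations, take
\[
B=A+y\cdot\id\qquad\text{and}\qquad B=A+\int_0^y\exp(sL)\big(\cU_0+L(A)\big)\,\dd s .
\]
Both take values in $J$ by (\ref{jordan}).

For the third, we first solve $\partial_yZ=\partial_1(Z^2)$ by a series $Z=\sum_{n\ge0}Z_n(t)y^n$ with $Z_0=\partial_1A$. The equation is the recursion
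\begin{equation}\label{recursion}
(n+1)Z_{n+1}=\partial_1\sum_{a+b=n}Z_aZ_b .
\end{equation}
The sum equals $\frac12\sum(Z_aZ_b+Z_bZ_a)$, so every $Z_n$ takes values in $J$. Choose a submultiplicative norm on $\mathrm{End}(V)$. Expand $Z_0=\sum_\alpha z_\alpha t^\alpha$, and let $f_0$ be the convergent series $\sum_\alpha\|z_\alpha\|t^\alpha$. The implicit function theorem gives a scalar holomorphic germ $f(t,y)$ with
\[
f=f_0(t_1+2yf,\,t_2,\dots,t_m).
\]
Put $h:=(\partial_1f_0)(t_1+2yf,t_2,\dots,t_m)$. Differentiation gives $(1-2yh)\,\partial_1f=h$ and $(1-2yh)\,\partial_yf=2fh$, so $\partial_yf=\partial_1(f^2)$. Hence the coefficients of $f=\sum f_n(t)y^n$ also obey (\ref{recursion}). This recursion involves only sums, products, $\partial_1$ and positive constants. By induction on $n$, the norm of each Taylor coefficient of $Z_n$ is at most the corresponding coefficient of $f_n$. Therefore $Z$ converges.

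Now put $B:=A+\int_0^yZ(t,s)^2\,\dd s$. This function takes values in $J$. It satisfies $\partial_1B=Z$, and hence $\partial_yB=C_1^2$.

\smallskip
{\it The commutation relations.} We treat the three cases together. Put $Q:=\partial_yB$, and write $\partial_0:=L$. By (\ref{Ci}),
\[
\partial_yC_i=\partial_iQ,\qquad\partial_iC_j=\partial_jC_i\qquad(0\le i,j\le m).
\]
For any matrix functions $X,Y$, we have $[\partial_iX,Y]+[X,\partial_iY]=D_i[X,Y]$, where $D_0:=L-\id$ and $D_i:=\partial_i$ for $i\geq1$. Hence
\begin{equation}\label{bianchi}
\partial_y[C_i,C_j]=[\partial_iQ,C_j]-[\partial_jQ,C_i]=D_i[Q,C_j]-D_j[Q,C_i].
\end{equation}
All $[C_i,C_j]$ are divisible by $y$, because $A$ is a potential. Suppose that they are all divisible by $y^n$, with $n\ge1$. Since $Q$ is $\id$, $C_0$ or $C_1^2$, so are all $[Q,C_j]$. The operators $D_i$ commute with multiplication by $y$, so (\ref{bianchi}) shows that all $[C_i,C_j]$ are divisible by $y^{n+1}$. Thus they vanish, and so do the $[Q,C_j]$.
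\end{proof}

For a potential $A$, let $T_A\subset J$ be the image of its differential at the origin. For the structure $\cT_A$, the algebra $\cA$ is generated by $\id$, $\cU_0$ and $T_A$.

\begin{proposition}\label{saturation}
Let $A$ be any potential on $(M,0)$, and put $l:=\dim\cA-\dim T_A$. Then $A$ extends to a potential $B$ on $(M\times\CC^l,0)$ with $T_B=\cA$.
\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Elements $X,Y$ of $T_A$ commute, so
\[
2XY=(X+Y)^2-X^2-Y^2 .
\]
If $T_A$ contains $\id$, $\cU_0$ and the squares of all its elements, it is therefore equal to $\cA$. So for $l>0$ there is $Q_0\in\cA\setminus T_A$ which is $\id$, or $\cU_0$, or $X^2$ with $X\in T_A$. In the last case $X\neq0$, and we choose coordinates with $\partial_1A(0)=X$. Lemma \ref{key} extends $A$ to a potential $A'$ on $(M\times\CC,0)$ with $T_{A'}=T_A\oplus\CC Q_0$. The algebra $\cA$ is unchanged, and the induction hypothesis applies to $A'$.
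\end{proof}

\subsubsection{Proof of the unfolding theorem}\label{end}

Write $\cT=\cT_A$.

\begin{lemma}\label{rigidity}
Assume that $\zeta$ satisfies {\rm (GC)}. Let $\iota:(M,0)\hookrightarrow(N,0)$ be a closed embedding, and let $B,B'$ be potentials on $(N,0)$ with $B\circ\iota=B'\circ\iota=A$. If $B\zeta=B'\zeta$, then $B=B'$.
\end{lemma}

\begin{proof}
Choose coordinates $(t,y_1,\dots,y_l)$ on $N$ in which $M$ is defined by the ideal $I=(y_1,\dots,y_l)$. Define $C_i$ and $C_i'$ by (\ref{Ci}), and put $R:=B-B'$. We know that $R\equiv0$ modulo $I$. Suppose that $R\equiv0$ modulo $I^n$, with $n\ge1$. Then $C_i\equiv C_i'$ for $0\le i\le m$, and so
\[
[\partial_{y_a}R,C_i]\equiv[\partial_{y_a}B,C_i]-[\partial_{y_a}B',C'_i]=0\pmod{I^n}.
\]
Since $(\partial_{y_a}R)\zeta=0$, it follows that $(\partial_{y_a}R)G\zeta\equiv0$ for every monomial $G$ in $C_0,\dots,C_m$. By (GC), finitely many of the $G\zeta$ form a frame of $V\otimes\cO_{N,0}$. Hence $\partial_{y_a}R\equiv0$ modulo $I^n$ for all $a$, and so $R\equiv0$ modulo $I^{n+1}$. By induction, $R=0$.
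\end{proof}

\begin{proof}[Proof of Theorem $\ref{unfolding}$]
For each unfolding, we use $i$ to identify $\widetilde\cT|_0$ with $\cT|_0$. By Lemma \ref{potential}, an unfolding then amounts to a triple $(N,\iota,B)$, where $B$ is a potential on $(N,0)$ with $B\circ\iota=A$. A morphism from $(N',\iota',B')$ to $(N,\iota,B)$ amounts to a map $\varphi:(N',0)\to(N,0)$ with
\begin{equation}\label{morphism}
\varphi\circ\iota'=\iota,\qquad B\circ\varphi=B' .
\end{equation}
The condition (IdC) says that $B\zeta:(N,0)\to(V,0)$ is an isomorphism.

\smallskip
{\it There is an unfolding with} (IdC). By (GC), the map $\cA\to V$, $X\mapsto X\zeta$, is surjective. It is also injective, since $X\zeta=0$ implies $XV=X\cA\zeta=\cA X\zeta=0$. Take $B$ on $N=M\times\CC^l$ as in Proposition \ref{saturation}. By (IC), we have $\dim T_A=\dim M$, so $\dim N=\dim\cA=\dim V$. The differential of $B\zeta$ at the origin has image $\cA\zeta=V$, and is therefore bijective.

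\smallskip
{\it An unfolding $(N,\iota,B)$ with} (IdC) {\it is universal.} Let $(N',\iota',B')$ be any unfolding. Put $\psi:=B\zeta$ and $\psi':=B'\zeta$. The only map which can satisfy (\ref{morphism}) is $\varphi:=\psi^{-1}\circ\psi'$. It satisfies the first equation, because $\psi'\circ\iota'=A\zeta=\psi\circ\iota$. Thus the potentials $B\circ\varphi$ and $B'$ both restrict to $A$, and both send $\zeta$ to $\psi'$. They are equal by Lemma \ref{rigidity}.

\smallskip
In particular, a universal unfolding with (IdC) exists. Every universal unfolding is isomorphic to it, and hence also satisfies (IdC).
\end{proof}

\begin{remark}
Lemma \ref{rigidity} does not use the fact that $B$ and $B'$ take values in $J$. The unfolding constructed above is therefore also universal among the unfoldings of the bare trTLE-structure $(\cH,\nabla)$. So, under (IC) and (GC), both $W$ and $P$ extend to every such unfolding by pull-back. The extension of the pairing, which is a separate step in \cite{HM} and \cite{Sh}, is here a consequence of the construction.
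\end{remark}

\end{document}
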